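# Heat conductivity of the disordered dipole chain: an inverse fourth-power law at every disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized chain of $N$ dipoles introduced by Dolgikh and Kosov, with Gaussian positional disorder, Langevin baths at the ends and the full $1/r^3$ interaction. We prove that the disorder-averaged heat conductivity is $N^{-4+o(1)}$ for every nonzero disorder strength. The chain is therefore always a thermal insulator, with neither a ballistic nor a diffusive phase, and its conductivity vanishes algebraically. We also show that, for equal bath couplings, the site-averaged space correlation function equals its equilibrium value at the mean temperature.

## I. INTRODUCTION

The heat current through a harmonic chain depends strongly on disorder. With nearest-neighbor springs it is ballistic in the ordered chain [1]. It decays as $N^{-3/2}$ for random masses and fixed ends [2,3], and exponentially when the particles are pinned [4]. Less is known for power-law couplings. Numerical studies treat ordered oscillator chains [5] and transport through algebraically localized states in a quasiperiodic model [6].

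Dolgikh and Kosov [7] considered rotating dipoles at random positions on a line. From computations on finite chains with a truncated interaction, they reported that increasing disorder takes the chain from ballistic to diffusive and then to insulating behavior. They also reported long-range correlations induced by the heat flow.

Rigorous work on power-law couplings concerns the spectrum of a fixed hopping matrix with independent site potentials. For hopping $|x-y|^{-\alpha}$, Aizenman and Molchanov proved localization at strong disorder [8]. Jakšić and Molchanov proved it at all disorder strengths for $\alpha>8$ [9]. The closest result is that of Jiang and Shi [10], who reached $\alpha>3/2$ for uniformly distributed potentials, with eigenfunction decay exponents up to $\alpha-3/2$. These theorems give no estimate of a current, and they do not apply to positional disorder. Moving one dipole perturbs the dynamical matrix by a term with no definite sign and with rank growing with $N$.

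Here we determine the exact exponent of the conductivity for the untruncated model of Ref. [7]. Its value can be guessed. Localized modes inherit the tail of the interaction [11], so a bulk mode has amplitude $N^{-3}$ at the baths and carries a current $N^{-6}$. Summing over $N$ modes gives a current $N^{-5}$. A proof must establish localization at arbitrarily weak positional disorder and control rare resonances, which could dominate the average.

We use rare barriers [9,12] together with fractional moments [8] on blocks of sites. This combination is also the strategy of Ref. [10]. The new ingredients are a collective displacement of dipoles that replaces the random potential, and an estimate for products of two Green functions that yields the sharp exponent.

Section II sets up the model and a path expansion. Section III proves the results, and Sec. IV summarizes them. Three lemmas are proved in the appendices.

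## II. MATHEMATICAL FORMALISM

### A. Heat current

The dipoles sit at $r_j=j+\sigma\xi_j$, $1\le j\le N$, where the $\xi_j$ are independent standard Gaussian variables. The linearized dynamics of Ref. [7] is $\ddot\varphi=-K\varphi-\Gamma\dot\varphi+\text{noise}$, with

$$
K_{ij}=|r_i-r_j|^{-3}\quad(i\ne j),\qquad K_{ii}=2\sum_{j\ne i}K_{ij},\qquad \Gamma=\gamma_Le_1e_1^T+\gamma_Re_Ne_N^T. \tag{1}
$$

The matrix $K$ is positive definite. Put $E=\omega^2$, $H=K-E-i\omega\Gamma$ and $G=H^{-1}$. For a temperature difference $\Delta T$, the steady current [2,7] and the mean conductivity are

$$
J_N=\frac{\Delta T}{2\pi}\int_0^\infty\mathcal T\,d\omega,\qquad \mathcal T=4\gamma_L\gamma_R\omega^2|G(1,N)|^2,\qquad \kappa_N=\frac{N\,\mathbb EJ_N}{\Delta T}. \tag{2}
$$

For every vector $h$ we have $\operatorname{Im}\langle h,Gh\rangle=\omega\langle Gh,\Gamma Gh\rangle$. Taking $h=e_1$ gives $\mathcal T\le1$ and $\mathcal T\le4\gamma_L\omega\operatorname{Im}G(1,1)$. The function $\omega G(1,1)$ is analytic in the upper half-plane and behaves as $-1/\omega$ at infinity. Hence

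$$
\mathcal T\le1,\qquad \int_0^\infty\mathcal T\,d\omega\le2\pi\gamma_L. \tag{3}
$$

Taking $h$ supported on a set $A$, with unimodular entries of suitable phases, gives

$$
\omega\gamma_L\Big(\sum_{i\in A}|G(1,i)|\Big)^2\le Z_A(G):=\sum_{i,j\in A}|G(i,j)|. \tag{4}
$$

The same holds at the right end, and for any real symmetric matrix in place of $K$.

### B. Tunable blocks and cells

Group the labels $2,\dots,N-1$ into consecutive blocks of 16, leaving out any remainder. Let $m_b$ be the midpoint of the labels in block $b$.

Fix a monic polynomial $p_0$ of degree eight whose roots $\zeta_a$ are real, simple, small and of sum zero. Fix a small $\delta_*>0$ and put $y^0_a=\zeta_a+\delta_*\operatorname{sgn}p_0'(\zeta_a)$. Consider monic $p$ near $p_0$, with the same coefficients of $t^7$ and $t^0$, and let $z_1(u),\dots,z_8(u)$ be the roots of $p(t)=u$.

A block is *tunable* if its positions are

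$$
\mu+z_1(u),\dots,\mu+z_8(u),\quad \mu+y_1,\dots,\mu+y_8, \tag{5}
$$

where $\mu\in\mathbb R$, $|u|<\rho$, and $(p,y)$ lies in a small neighborhood of $(p_0,y^0)$. The constants are chosen in Appendix B, and all 16 points lie within $1/100$ of $\mu$. The parameters $(\mu,p,y,u)$ are smooth coordinates on an open set of configurations.

Set $\bar r_j=\mu_b$ if $j$ belongs to a tunable block $b$, and $\bar r_j=r_j$ otherwise. A tunable block is *active* if

$$
|\bar r_j-\mu_b|\ge|j-m_b|/4\qquad\text{for all }j\notin b. \tag{6}
$$

This condition involves none of the variables $u$. We condition on everything except the $u_b$ of the active blocks, and call this information the *frozen data*.

Given the frozen data, the $u_b$ are independent and have uniformly bounded densities. Indeed, $\sum_az_a=0$, so the part of the Gaussian exponent containing $\mu$ does not depend on $u$. We write $\mathbb E_u$ for the average over all these variables.

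Fix a small $\varepsilon>0$ and put $L=\lceil N^\varepsilon\rceil$.

**Lemma 1 (cells).** *There is $C_0$ such that the following holds for every $g\ge1$ and all large $N$, with probability at least $1-N^{-10}$. The labels can be divided into consecutive cells $S_1,\dots,S_M$, each containing between $L$ and $4L$ labels and splitting no block, such that:*

*(a) $|\bar r_i-\bar r_k|\ge g+|i-k|/4$ whenever $i$ and $k$ lie in different cells.*

*(b) The cell of each label $j$ contains an active block $b(j)$ with $|\bar r_j-\mu_{b(j)}|\le C_0d_j^{1/100}$. Here $d_j$ is one plus the distance from $j$ to the nearest boundary between two cells.*

The proof is in Appendix A. These properties involve only the frozen data, so we choose the cells as a function of those data. Whenever cells are used, we work on the event of Lemma 1.

A *reduced matrix* is obtained by restricting $H$ to a union $\Lambda$ of cells and setting $u_b=0$ for all active blocks outside $\Lambda$. We also allow two further operations, chosen independently of the $u_b$:

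- removing labels that belong to no active block;
- deleting all off-diagonal elements between selected pairs of cells.

A hat denotes such a matrix or its inverse. Define

$$
W_b(j)=(1+|\bar r_j-\mu_b|)^{-11}.
$$

**Lemma 2 (averaging).** *Let $0<s<1$, and let $b,b'\subset\Lambda$ be active blocks, possibly equal. Averaging over $u_b$ and $u_{b'}$ alone gives*

$$
\mathbb E_{b,b'}|\hat G(x,y)|^s\le C\,[W_b(x)W_{b'}(y)]^{-s/2}. \tag{7}
$$

*The constant is independent of $N$, $g$, $\omega$ and all other variables. Moreover, $|\partial K_{jj}/\partial u_b|\le CW_b(j)$ for $j\notin b$.*

The proof is in Appendix B. It also shows that the inverse exists almost surely.

### C. Path expansion

Fix $s\in(0.9,1)$ and write $\langle n\rangle=1+|n|$. The notation $X\lesssim Y$ means $X\le C'N^{C\varepsilon}Y$, where $C$ is absolute and $C'$ depends only on fixed parameters. Powers of $L$ and of $\log N$ are thus absorbed, and $M$ can be interchanged with $N$.

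Give a step between distinct cells the weight $t(n,n')=\theta|n-n'|^{-3s}$. If the off-diagonal elements between these cells have been deleted, use $\theta|n-n'|^{-11s/2}$ instead. The weight $w(\pi)$ of a path is the product over its steps.

For $a>1$, the convolution square of $\langle n\rangle^{-a}$ is at most $C\langle n\rangle^{-a}$. We can therefore fix $\theta$ so small that, summing over all paths,

$$
\sum_{\pi:n\to n'}w(\pi)^q\le C\langle n-n'\rangle^{-3sq},\qquad q=1,\ \tfrac12. \tag{8}
$$

**Lemma 3 (paths).** *For sufficiently large fixed $g$ and all large $N$, every reduced matrix satisfies*

$$
\sum_{x\in S_n,\,y\in S_{n'}}|\hat G(x,y)|\le\sum_{\pi:n\to n'}\Phi_\pi,\qquad \mathbb E_\pi\Phi_\pi^s\lesssim w(\pi). \tag{9}
$$

*The sum runs over self-avoiding paths and $\Phi_\pi\ge0$. The average $\mathbb E_\pi$ is over the variables in the cells of $\pi$, and the bound is uniform in the remaining variables.*

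*Proof.* Let $U^b_k$ be the change in $K_{kk}$ when $u_b$ goes from zero to its actual value. By Lemma 2, $|U_k^b|\le CW_b(k)$. For a cell $S\subset\Lambda$, $x\in S$ and $y\in\Lambda\setminus S$, the resolvent identity reads

$$
\hat G^\Lambda(x,y)=-\sum_{k\in\Lambda\setminus S}\Big[\sum_{i\in S}\hat G^\Lambda(x,i)\hat K_{ik}+\hat G^\Lambda(x,k)\sum_{b\subset S}U_k^b\Big]\hat G^{\Lambda\setminus S}(k,y). \tag{10}
$$

The last factor does not depend on the variables in $S$.

Put $a_j=W_{b(j)}(j)^{-s/2}\le Cd_j^{0.06}$. Apply Eq. (7) with the blocks $b(x),b(i)$ to the first term in the bracket, and with $b(x),b$ to the second. By Lemma 1(a), the $s$th moment of the bracket, averaged within $S$, is at most

$$
Ca_x\sum_{i\in S}\Big[a_i(g+|i-k|)^{-3s}+(g+|i-k|)^{-11s/2}\Big]. \tag{11}
$$

The first term is absent for a deleted pair.

Iterate Eq. (10) until the cell of $y$ is reached. Let $\Phi_\pi$ be the sum of the absolute values of the terms that follow $\pi$. Average the cells in the order visited, using $(\sum x_i)^s\le\sum x_i^s$.

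A step from $S_n$ to $S_{n'}$ then costs Eq. (11) without $a_x$, multiplied by $a_k$ and summed over $k\in S_{n'}$. Since $d_i,d_k\le1+|i-k|$, this is at most $Cg^{2.12-3s}$ for adjacent cells. For other cells it is at most $CL^{2.12-3s}|n-n'|^{-3s}$, with $11s/2$ replacing $3s$ for a deleted pair. Each cost is below $t(n,n')$ when $g$ and $N$ are large. The endpoints contribute at most $CL^3$. ∎

We also need the gain from a nonresonant cell. Let $K_S$ be the restriction of $\hat K$ to $S$ with all $u_b=0$, and set

$$
\chi_S=\min\{1,\ \operatorname{dist}(E,\operatorname{spec}K_S)^{-1}\}.
$$

Varying the $u_b$ changes this restriction by at most $CL$ in norm. Thus either $\chi_S\gtrsim1$, or the resolvent of the restriction has norm at most $2\chi_S$. In the second case, solving $\hat H\hat G=1$ on $S$ gives, for $x\in S$,

$$
|\hat G(x,y)|\lesssim\chi_S\Big[\mathbf 1_{y\in S}+\sum_{i\in S,\,k\notin S}|\hat K_{ik}|\,|\hat G(k,y)|\Big]. \tag{12}
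$$

This holds if $S$ has no bath site. It also holds if $x$ is the bath site, because the bath divides that row of the resolvent by a number whose real part is one. In both cases for $\chi_S$, we may therefore insert a factor $\chi_S^s$ at such an endpoint in the moment bound, provided we sum over all paths as in Eq. (8).

## III. RESULTS

**Theorem.** *For every $\sigma>0$ and all $\gamma_L,\gamma_R>0$,*

$$
\lim_{N\to\infty}\frac{\log\kappa_N}{\log N}=-4. \tag{13}
$$

*Equivalently, $\mathbb EJ_N=\Delta T\,N^{-5+o(1)}$.*

### A. Upper bound on the conductivity

Lemma 3 and the bound $\mathcal T\le1$ alone give only $\mathbb E\mathcal T\lesssim N^{-3s}$ at fixed frequency. The loss comes from direct couplings between cells near opposite ends, where the baths damp the resonances. We treat these couplings separately, using the following lemma, proved in Appendix C.

**Lemma 4 (two Green functions).** *Let $A$ consist of the first $\ell$ cells and $B$ of the last $\ell'$ cells, with $\ell,\ell'\le M/3$. Let $G_1,G_2$ be inverses of reduced matrices on the whole chain. Then*

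$$
\mathbb E_u\min\{1,\ M^{-6}Z_A(G_1)Z_B(G_2)\}\lesssim M^{-6s}\ell\ell'. \tag{14}
$$

Fix $0<\omega\le N^{20}$, and put

$$
\nu=\omega\chi_{S_1}\chi_{S_M},\qquad P=M\nu^{1/3}.
$$

Delete the couplings between $S_x$ and $S_{M+1-y}$ whenever $x,y\le M/3$ and $xy\le P$. Call the resulting matrix $H'=H-V$ and its inverse $G'$. Then $|V_{ik}|\lesssim M^{-3}$, and

$$
G(1,N)=G'(1,N)-\sum_{i,k}G(1,i)V_{ik}G'(k,N). \tag{15}
$$

*First term.* Every path from $1$ to $M$ has a step from some $x\le M/2$ to some $M+1-y>M/2$. By Eq. (8), the total weight is at most

$$
C\sum_{x,y}x^{-3s}\,t(x,M+1-y)\,y^{-3s}.
$$

There are three kinds of terms.

- Those with $x>M/3$ or $y>M/3$ contribute $O(M^{1-6s})$.
- Deleted pairs contribute $O(M^{-11s/2})$, which is smaller.
- The rest contribute at most $CM^{-3s}\sum_{xy>P}(xy)^{-3s}\lesssim M^{-3s}P^{1-3s}$.

Using Eq. (12) at both ends, we obtain

$$
\mathbb E_u|\omega G'(1,N)|^s\lesssim\nu^s\big(M^{1-6s}+M^{-3s}P^{1-3s}\big). \tag{16}
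$$

*Second term.* The deleted pairs are covered by $O(\log N)$ rectangles $A\times B$ as in Lemma 4, each with $\ell\ell'\le2P$. By Eq. (4), the squared contribution of one rectangle, multiplied by $\omega^2$, is

$$
\lesssim M^{-6}\big[Z_A(G)Z_B(G')+Z_B(G)Z_A(G')\big].
$$

Since $\mathcal T\le1$, each contribution may be truncated at one. Lemma 4 bounds their total mean by $\lesssim M^{-6s}P$. Together with Eq. (16) and the choice of $P$, this gives

$$
\mathbb E_u\mathcal T\lesssim M^{1-6s}(\nu^s+\nu^{1/3})\lesssim M^{1-6s}(\nu+\nu^{1/3}). \tag{17}
$$

*Integration over frequency.* Let $E_k$ run over the at most $8L$ eigenvalues of $K_{S_1}$ and $K_{S_M}$. Then

$$
\int_0^{N^{20}}(\nu+\nu^{1/3})\,d\omega\le\sum_k\int_0^{N^{40}}\Big[\min(1,|E-E_k|^{-2})+E^{-1/3}\min(1,|E-E_k|^{-2/3})\Big]dE\le CL\log N.
$$

Outside an event of probability $O(N^{-10})$, all distances between dipoles exceed $N^{-12}$, so $\|K\|\le3N^{37}$. On this event $\mathcal T\le C\omega^{-2}$ for $\omega>N^{20}$, and these frequencies are negligible. By Eq. (3), the exceptional event and that of Lemma 1 contribute $O(N^{-10})$.

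We conclude that $\mathbb EJ_N/\Delta T\lesssim N^{1-6s}$. Taking $s$ close to one and $\varepsilon$ small proves the upper bound in Eq. (13).

### B. Lower bound on the conductivity

We show that closely spaced pairs of dipoles in the bulk already carry a current of this order. Fix a small $\eta>0$ and take $\varepsilon$ much smaller. Put $\delta_0=N^{-\eta}$ and $E_0=N^{3\eta}$, and let $E\in[E_0,2E_0]$.

*A favorable environment.* For even $x\in[N/3,2N/3]$, put $F=\{1,x,x+1,N\}$ and write $r_x=r_*-\delta/2$, $r_{x+1}=r_*+\delta/2$. Let $\mathcal D_x$ be the event that:

- $\delta\in[\delta_0,2\delta_0]$;
- $r_1$, $r_*$ and $r_N$ lie within $1/4$ of their means;
- $|\bar r_j-j|\le\operatorname{dist}(j,F)/4$ for all $j\notin F$.

Its probability is at least $c\delta_0$. On $\mathcal D_x$, no label in $F$ belongs to a tunable block, so the event depends only on the frozen data. Also $|r_j-r_a|\ge c|j-a|$ for $j\notin F$ and $a\in F$.

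Let $R$ be the inverse of $K-E$ restricted to the complement of $F$. Lemma 3 and Eq. (12) give $\mathbb E_u|R(j,k)|^s\lesssim\chi_S^s\langle j-k\rangle^{-3s}$, where $S$ is the cell of $k$. The average of $\chi_S^s$ over $E\in[E_0,2E_0]$ is $\lesssim E_0^{-s}$. By Markov's inequality, at least half of the pairs (configuration in $\mathcal D_x$, energy $E$) satisfy

$$
\sum_{j,k}|R(j,k)|\langle k-a\rangle^{-2}\le N^{-\eta}\qquad(a\in F), \tag{18}
$$

$$
\sum_{j,k}\langle j-x\rangle^{-3}|R(j,k)|\langle k-a\rangle^{-3}\le N^{-3-\eta}\qquad(a=1,N). \tag{19}
$$

Take such a pair. Replace $\delta$ by any complex value of modulus at most $3\delta_0$, keeping $r_*$ and the other dipoles fixed. The displacement is symmetric, so the restricted matrix changes by a diagonal matrix $D$ with $|D_{kk}|\le C\delta_0^2\langle k-x\rangle^{-5}$. By Eq. (18), the series $R-RDR+\cdots$ converges, and the sums in Eqs. (18) and (19) at most double.

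*The resonance.* Let $h$ be the Schur complement of $H$ on $F$, written in the basis $e_1$, $e_N$, $e_\pm=(e_x\pm e_{x+1})/\sqrt2$. Equations (18) and (19) give

$$
h_{++}=3\delta^{-3}-E+O(1),\qquad h_{--}=\delta^{-3}-E+O(1),\qquad h_{11},\,h_{NN}=-E+O(\sqrt E).
$$

All off-diagonal elements are $O(1)$. For $a=1,N$ we have more precisely $|h_{a+}|\asymp N^{-3}$ and $h_{a-}=O(N^{-3})$.

Put $\delta_1=(3/E)^{1/3}$ and suppose $|\delta-\delta_1|\le\delta_1/10$. The block $h^\circ$ on $\{1,N,-\}$ then has diagonal elements of order $E$. The vector $v=(h^\circ)^{-1}h_{\cdot+}$ satisfies $v_-=O(1/E)$ and $|v_1|\asymp|v_N|\asymp N^{-3}/E$. Block inversion gives

$$
G(1,N)=O(E^{-2})+\frac{v_1v_N}{\Sigma},\qquad \Sigma=h_{++}-h_{+\cdot}v=3\delta^{-3}-E+O(1). \tag{20}
$$

For real $\delta$,

$$
-\operatorname{Im}\Sigma=\omega(\gamma_L|v_1|^2+\gamma_R|v_N|^2)\asymp\omega N^{-6}E^{-2}.
$$

The real interval $|\delta-\delta_1|\le\delta_1/20$ lies in $[\delta_0,2\delta_0]$. On it $\operatorname{Re}\Sigma$ changes sign, and Cauchy's estimate gives $|\partial_\delta\Sigma|\le CE/\delta_0$. Hence $|\Sigma|\le C\omega N^{-6}E^{-2}$ on an interval of $\delta$ of length at least $c\delta_0N^{-6}E_0^{-5/2}$. There Eq. (20) gives $\mathcal T\ge c$.

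On this interval the $e_+$ component of $Ge_1$ is $-v_1/\Sigma$, of modulus at least $cN^3\sqrt E$. Its other components on $F$ are $o(1)$ times this value, by the bounds on $v$. So are those outside $F$, by Eq. (18).

*Summing over pairs.* Let $\mathcal E_x(\omega)$ be the event that $\mathcal T\ge c$ and that $|G(j,1)|$ attains its maximum only on $\{x,x+1\}$. These events are disjoint for different even $x$.

The variable $\delta$ is independent of $r_*$ and of the other positions, and its density is bounded above and below near zero. The pairs satisfying Eqs. (18) and (19) have probability at least $c\delta_0$, with $E$ uniformly distributed. Their projection along $\delta$ therefore has probability bounded below by a constant. Fubini's theorem gives

$$
\int\mathbb P(\mathcal E_x(\omega))\,d\omega\ge c\,\delta_0N^{-6}E_0^{-2}=cN^{-6-7\eta}.
$$

Summing over $x$ yields $\mathbb EJ_N/\Delta T\ge cN^{-5-7\eta}$. Since $\eta$ is arbitrary, the theorem follows. ∎

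### C. Space correlations

The evidence for long-range order in Ref. [7] is based on the steady-state function

$$
C_n=\frac1{N-n}\sum_{i=1}^{N-n}\langle\varphi_i\varphi_{i+n}\rangle.
$$

We understand it as averaged over the disorder as well. A reflection argument, of the kind familiar from Ref. [1], determines its dependence on the temperatures.

**Proposition.** *Let $\gamma_L=\gamma_R$. For every $N$, every $\sigma\ge0$ and every interaction cutoff, $C_n$ equals its value when both baths have temperature $(T_L+T_R)/2$.*

*Proof.* By linearity, the covariance of $\varphi$ is $T_LQ_L+T_RQ_R$, where $Q_L,Q_R\ge0$ do not depend on the temperatures. Both are integrable over the disorder, because $Q_L+Q_R\le K^{-1}$ and $K\ge\operatorname{diag}(\sum_{j\ne i}K_{ij})$. Reflection of the chain preserves the law of the positions and the sum defining $C_n$, and it exchanges $Q_L$ and $Q_R$. Their contributions to $C_n$ are therefore equal. ∎

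With equal couplings, this function thus cannot show any correlation induced by the heat flow. The proposition makes no claim about individual matrix elements $\langle\varphi_i\varphi_j\rangle$.

## IV. SUMMARY

For the linearized dipole chain with the full interaction, the mean conductivity is $N^{-4+o(1)}$ at every nonzero disorder strength. There is no transition at positive $\sigma$, and any ballistic or diffusive behavior is a finite-size crossover. By Markov's inequality, the upper bound also holds for individual samples with probability tending to one. The lower bound is proved for the mean.

The proof uses rare configurations of the Gaussian positions, and it gives no useful estimate of the crossover length. The theorem does not cover bounded displacements, the anharmonic dynamics, or the truncated interactions used for the figures of Ref. [7].

## APPENDIX A: CONSTRUCTION OF THE CELLS

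Call a tunable block *isolated* if Eq. (6) holds with $1/2$ in place of $1/4$.

**Isolated blocks are frequent.** In an interval of $n$ labels, choose of order $\sqrt n$ blocks whose midpoints are more than $2\sqrt n$ apart. For each, require that it be tunable, that $|\mu_b-m_b|\le1$, and that $|r_j-j|\le|j-m_b|/4$ for all $j\notin b$ with $|j-m_b|<\sqrt n$. These events are independent, and their probabilities are bounded below.

The last inequality fails at some more distant label with probability at most $Ce^{-cn}$. If it holds everywhere, the block is isolated, since $|j-m_b|\ge8.5$ for $j\notin b$. Thus

$$
\mathbb P(\text{the interval contains no isolated block})\le Ce^{-c\sqrt n}. \tag{A1}
$$

Let $\mathcal G$ be the event that $|r_j-j|\le\log N$ for all $j$, and that every interval of $\lceil L^{1/400}\rceil$ labels contains an isolated block. The probability that $\mathcal G$ fails decays faster than any power of $N$.

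**Opening a gap.** Let $x_0$ be a point between two blocks, and let the window $I$ be the union of the blocks within distance $\sqrt L$ of $x_0$. Let $\mathcal A$ be the following event, which depends only on the positions in $I$:

- $|r_j-j|\le C_1\langle j-x_0\rangle^{1/100}$ for all $j\in I$.
- Every $j$ with $|j-x_0|\le L^{1/4}$ has a tunable block $b$ on the same side of $x_0$, with $|j-m_b|\le C_1\langle j-x_0\rangle^{1/100}$, that satisfies the isolation inequality for labels in $I$.

By Eq. (A1) and a union bound, $\mathbb P(\mathcal A)\ge1/2$ for some $C_1$ independent of $N$ and $g$.

Translate each block $b$ rigidly by

$$
f_b=\operatorname{sgn}(m_b-x_0)\,\big(g+C_2-|m_b-x_0|/8\big)_+.
$$

For large $N$ this shift $f$ is supported in $I$, and it preserves tunability. The Gaussian change of measure and the Cauchy–Schwarz inequality give

$$
\mathbb P(\mathcal A+f)\ge\tfrac14e^{-\|f\|^2/\sigma^2},
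$$

which is independent of $N$. Choose $C_2$ large in terms of $C_1$. On $(\mathcal A+f)\cap\mathcal G$ we then have

$$
\operatorname{sgn}(j-x_0)(\bar r_j-x_0)\ge g+|j-x_0|/2\qquad\text{for all }j. \tag{A2}
$$

The blocks supplied by $\mathcal A$ are active after the shift. For labels on the other side of $x_0$, Eq. (6) follows from Eq. (A2). For labels $i\in I$ on the same side, the shift changes the distance by at most $(|i-m_b|+7.5)/8\le|i-m_b|/4$. For labels outside $I$, Eq. (6) follows from $\mathcal G$.

The same estimate of the shift gives $|\bar r_j-\mu_b|\le C_0\langle j-x_0\rangle^{1/100}$ for $|j-x_0|\le L^{1/4}$, with $C_0$ independent of $g$.

**Choosing the boundaries.** Each interval $[2nL,(2n+1)L]$, $1\le n\le\lfloor N/2L\rfloor-1$, contains of order $\sqrt L$ disjoint windows. Except with probability $Ne^{-c\sqrt L}$, each of these intervals contains a window where $\mathcal A+f$ occurs. Take one such center in each interval as a cell boundary.

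Equation (A2) gives property (a). Property (b) was just proved within distance $L^{1/4}$ of a boundary, and elsewhere it follows from $\mathcal G$. ∎

## APPENDIX B: AVERAGING OVER A TUNABLE BLOCK

Averaging over a monotone family of operators is a standard tool [13]. The task is to construct such a family from displacements. Let $b$ be active and write $u=u_b$.

**Far field.** For $j\notin b$ put $t_j=r_j-\mu_b$. By Eq. (6), $|t_j|\ge2$ and $\sum_j|t_j|^{-3}\le C$. The coupling to the moving dipole $a$ is

$$
|t_j-z_a|^{-3}=|t_j|^{-3}\sum_{k\ge0}\binom{k+2}{2}\Big(\frac{z_a}{t_j}\Big)^k. \tag{B1}
$$

Only the constant term of $p-u$ varies. By Newton's identities, $\sum_az_a^k$ is independent of $u$ for $k\le7$. For $k\ge8$ its derivative is $k$ times the complete homogeneous symmetric polynomial of degree $k-8$ in the $z_a$. Hence

$$
\partial_uK_{jj}=720\,|t_j|^{-11}\big[1+O(\max_a|z_a|/|t_j|)\big]. \tag{B2}
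$$

Choose the roots of $p_0$ so small that the bracket lies between $0.9$ and $1.1$. This proves the last assertion of Lemma 2.

**A rotation.** The vectors $v_k(u)=(z_a(u)^k)_{a=1}^8$, $0\le k\le3$, have a Gram matrix independent of $u$. Apply the Gram–Schmidt procedure to $v_0(u),\dots,v_7(u)$, and let $O(u)$ map the resulting frame at $0$ to the frame at $u$. Then $O$ is analytic near zero, real for real $u$, and

$$
O^TO=1,\qquad O(u)^Tv_k(u)=v_k(0)\quad(k\le3).
$$

Let $O$ act on the eight moving dipoles, and put $\tilde K=O^TKO$. This leaves the terms $E$ and $\Gamma$ in $H$ unchanged. It also makes the first four terms of Eq. (B1) independent of $u$. The elements of $\partial_u\tilde K$ between $b$ and $j\notin b$ are therefore $O(|t_j|^{-7})$, uniformly in $\delta_*$.

**Positivity.** Inside $b$, the pair $(z_a,y_a)$ contributes the matrix $|y_a-z_a|^{-3}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Since $z_a'=1/p'(z_a)$, each $z_a$ moves toward its partner as $u$ increases. The restriction of $\partial_u\tilde K$ to $b$ is thus at least $c\delta_*^{-4}-C\delta_*^{-3}$, where the second term includes the derivative of the rotation.

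The mixed terms of the quadratic form are bounded by

$$
2C|t_j|^{-7}|\psi_j|\,\|\psi_b\|\le|t_j|^{-11}|\psi_j|^2+C^2|t_j|^{-3}\|\psi_b\|^2.
$$

Fix $\delta_*$ small enough, and then the neighborhood of $(p_0,y^0)$. Summing over $j$ gives, for real $u$ near zero,

$$
\partial_u\tilde K\ge W_b, \tag{B3}
$$

where $W_b$ is regarded as a diagonal matrix. The same elementwise estimates give

$$
\|W_b^{-1/2}(\partial_u\tilde K)W_b^{-1/2}\|\le C \tag{B4}
$$

in a fixed complex neighborhood of zero. There the distances are continued analytically, with their signs held fixed.

Both estimates survive the operations defining a reduced matrix. They also survive the rotation of a second active block $b'$, because $W_b$ is constant on $b'$. Equation (B4) remains valid for small complex $u'=u_{b'}$.

By Cauchy's estimate, we can now choose $\rho$ so small that $\operatorname{Re}\partial_u\tilde K\ge W_b/2$ and $\operatorname{Re}\partial_{u'}\tilde K\ge W_{b'}/2$ for $|u|,|u'|\le2\rho$. Integrating in the imaginary directions, we find for $\operatorname{Im}u,\operatorname{Im}u'\le0$ that

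$$
-\operatorname{Im}\tilde H\ge\tfrac12\big(|\operatorname{Im}u|\,W_b+|\operatorname{Im}u'|\,W_{b'}\big). \tag{B5}
$$

If $b=b'$, only one variable is used. In particular, the determinant does not vanish identically, so the inverse exists for almost every real $u$.

**Fractional moments.** We use the classical argument of Kolmogorov's theorem on conjugate functions. Put

$$
\phi_\pm=W_b(x)^{1/2}e_x\pm W_{b'}(y)^{1/2}e_y,\qquad f=\phi_\pm^T\tilde H^{-1}\phi_\pm.
$$

By Eq. (B5), $\operatorname{Im}f\ge0$ in the lower half-discs, and $|f(-i\rho,-i\rho)|\le8/\rho$. The function $\operatorname{Re}(-if)^s$ is harmonic in each variable and is at least $\cos(\pi s/2)|f|^s$.

Seen from $-i\rho$, the harmonic measure of the half-disc of radius $2\rho$ has density at least $c/\rho$ on $[-\rho,\rho]$. Applying this in each variable, with Fatou's lemma, gives $\mathbb E_{b,b'}|f|^s\le C$.

Subtracting the two choices of sign proves Eq. (7) for $\tilde H^{-1}$. Undoing the rotations costs only a constant, since they mix finitely many labels on which $W_b$ and $W_{b'}$ are constant. ∎

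## APPENDIX C: PRODUCTS OF TWO GREEN FUNCTIONS

We prove Lemma 4. By symmetry assume $\ell\le\ell'$. We use $A$ and $B$ also for the sets of cell indices.

Lemma 3 gives $\mathbb E_uZ_B(\hat G)^s\lesssim\ell'$ for every reduced matrix containing $B$. It also gives $Z_A(G_1)\le\sum_\pi\Phi_\pi$, summed over paths with both endpoints in $A$.

**Paths that visit $B$.** By Eq. (8), their total weight is at most $C\ell^2\ell'M^{-6s}$. Use $\min(1,x)\le x^{s/2}$ and the Cauchy–Schwarz inequality. Their contribution to Eq. (14) is

$$
\lesssim M^{-3s}(\ell^2\ell'M^{-6s})^{1/2}(\ell')^{1/2}=M^{-6s}\ell\ell'.
$$

**Paths that avoid $B$.** Fix such a path $\pi$. Let $G_0$ be obtained from $G_2$ by removing the cells of $\pi$ and setting their variables to zero. Then $G_0$ is independent of those variables.

For a label $m$ outside $\pi$, define a column $D(\cdot,m)$ as follows. Its entries on the labels $j$ in the cells of $\pi$ are the couplings $\hat K_{jm}$. Its entry at $m$ is $U_m=\sum_bU_m^b$, summed over the active blocks in these cells. All other entries vanish. Applying the resolvent identity twice gives, outside $\pi$,

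$$
G_2=G_0+G_0QG_0,\qquad Q=-\operatorname{diag}(U_m)+D^TG_2D. \tag{C1}
$$

Let $n_m$ be the index of the cell containing $m$, and put $k_m=\sum_{n\in\pi}\langle n_m-n\rangle^{-3s}$. Apply Eq. (7) exactly as in Eq. (11), using only blocks in the cells of $\pi$. This gives $\mathbb E_\pi|Q(m,m')|^s\lesssim k_mk_{m'}$.

With $\alpha_m=\sum_{j\in B}|G_0(j,m)|$, it follows that

$$
Z_B(G_2)\le Z_B(G_0)+Y,\qquad \mathbb E_\pi Y^s\lesssim\Big(\sum_m\alpha_m^sk_m\Big)^2.
$$

For the term $Z_B(G_0)$, use the exponent $s$ and average $\Phi_\pi$ first. For $Y$, use the exponent $s/2$ and the Cauchy–Schwarz inequality in $\mathbb E_\pi$. Then average $G_0$ by Lemma 3. The result is

$$
\mathbb E_u\min\{1,M^{-6}\Phi_\pi Z_B(G_2)\}\lesssim M^{-6s}w(\pi)\ell'+M^{-3s}w(\pi)^{1/2}\sum_{n\in\pi}\beta(n), \tag{C2}
$$

where $\beta(n)=\sum_{n'\in B}\langle n-n'\rangle^{-3s}$.

Since $\min(1,\cdot)$ is subadditive, we may sum Eq. (C2) over $\pi$. The first term gives $O(M^{-6s}\ell\ell')$. For the second, split the path at $n$ and use Eq. (8) with $q=1/2$:

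$$
\sum_\pi w(\pi)^{1/2}\sum_{n\in\pi}\beta(n)\le C\sum_{n\notin B}\beta(n)\,\tau(n)^2,\qquad \tau(n)=\sum_{n'\in A}\langle n-n'\rangle^{-3s/2}.
$$

For $n\le M/2$ we have $\beta(n)\le C\ell'M^{-3s}$, while $\sum_n\tau(n)^2\le C\ell$ because $3s/2>1$. For $n>M/2$ we have $\tau(n)^2\le C\ell^2M^{-3s}$, while $\sum_{n\notin B}\beta(n)\le C$ because $3s>2$.

As $\ell\le\ell'$, the sum is at most $C\ell\ell'M^{-3s}$. Inserting this in Eq. (C2) proves Eq. (14). ∎
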